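\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\CH{\widehat{\mathrm{CH}}{}}
\newcommand\adeg{\operatorname{\widehat{deg}}}
\newcommand\hL{\widehat L}
\newcommand\bL{\overline L}
\newcommand\om\omega
\newcommand\Om\Omega
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Arithmetic standard conjectures: the case of\\
arithmetically ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the arithmetic hard Lefschetz and Hodge index conjectures of
Gillet and Soul\'e, which ask for one suitable metric, are equivalent to their
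refined form, which asks for every arithmetically ample metric. This settles a
comparison problem left open by Takeda. The proof rests on a Bertini theorem
which gives regular hyperplane sections of small norm. A second argument bounds
the Hodge index form from below by Beilinson--Bloch heights. It yields the
Hodge index inequality in codimension two, unconditionally, for a class of
varieties which includes cubic and quartic fourfolds with good reduction.
\end{abstract}

\section{Introduction}
The arithmetic standard conjectures have been proposed in two forms, one of
which looks much stronger than the other. In this paper we show that the two
forms are equivalent.

By an \emph{arithmetic variety} we mean a regular scheme $X$, projective and
flat over $\ZZ$, of pure relative dimension $d$. Let $\bL$ be an ample line
bundle $L$ on $X$ with a \emph{positive} metric, i.e., one whose curvature
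$\Om$ is a K\"ahler form. Write $\hL=\widehat c_1(\bL)$. Consider the following
statements about the real arithmetic Chow groups, for all $p$ with $2p\le d+1$.
\begin{itemize}
\item[(A)] \emph{Hard Lefschetz.} The map
$\hL^{d+1-2p}\colon\CH^p(X)_\RR\to\CH^{d+1-p}(X)_\RR$ is bijective.
\item[(H)] \emph{Hodge index.} If $0\ne x\in\CH^p(X)_\RR$ and
$\hL^{d+2-2p}x=0$, then $(-1)^p\adeg(x^2\hL^{d+1-2p})>0$.
\end{itemize}
The original conjecture of Gillet \& Soul\'e \cite{GS2} is:

\medskip\noindent
{\bf Conjecture I.} \emph{Every ample line bundle on an arithmetic variety has
a positive metric for which \textup{(A)} and \textup{(H)} hold.}

\medskip\noindent
Following Zhang \cite{Zh1}, call $\bL$ \emph{arithmetically ample} if $L$ is
ample, the metric is positive, and for large $m$ the $\ZZ$-module $H^0(X,L^m)$
is generated by sections of supremum norm $<1$. The refined conjecture, see
\cite{So}, \cite{Mo} and \cite[Conjecture 1]{KT}, is:

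\medskip\noindent
{\bf Conjecture II.} \emph{\textup{(A)} and \textup{(H)} hold for every
arithmetically ample $\bL$.}

\medskip
The difference can be seen by rescaling the metric. Suppose that the curvature
$\om(x)$ of $x$ is a primitive form, and put $k=d+1-2p\ge1$. Multiplication of
$\|\cdot\|^2$ by $e^{-c}$ replaces $\hL$ by $\hL+a(c)$, and
\begin{equation}\label{shift}
\adeg\big(x^2(\hL+a(c))^k\big)=\adeg(x^2\hL^k)
+\tfrac12kc\int_{X(\CC)}\om(x)^2\wedge\Om^{k-1}.
\end{equation}
The integral has the sign $(-1)^p$ by the classical Hodge--Riemann relations.
In Conjecture I one may take $c$ so large that this term dominates. In
Conjecture II one needs the sign of the first term.

For instance, Conjecture I was proved in this way for Grassmannians and other
varieties with a cellular decomposition by Takeda \cite{Ta} and by
K\"unnemann \& Maillot \cite{KM}. For the Grassmannian of lines with its
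natural metric, on the other hand, Kresch \& Tamvakis \cite{KT} needed
delicate estimates for Racah polynomials. For general $X$ and arithmetically
ample $\bL$, (H) is known in codimension one, by work of Faltings \cite{Fa},
Hriljac \cite{Hr} and Moriwaki \cite{Mo}.

Takeda \cite{Ta} deduced Conjecture I, for large $c$, from conjectures of
Grothendieck, Beilinson and Bloch in which no metric occurs. He pointed out the
difficulty of comparing the value of $c$ needed there with the value at which
$\bL$ becomes arithmetically ample. More recently Zhang \cite{Zh2} related the
conjectures of Gillet--Soul\'e and Beilinson to each other under local standard
conjectures. To our knowledge the passage to (A) and (H) has always involved a
rescaling. We show that none is needed: Conjecture I in relative dimensions
$\le d$ implies Conjecture II in relative dimensions $\le d$. The conjectures
themselves remain open.

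\medskip
The paper is organized in the following way. Section \ref{known} recalls the
results of K\"unnemann and Takeda. Section \ref{bertini} constructs regular
hyperplane sections of small norm. The equivalence is proved in Section
\ref{main}, which also gives a second approach, by a lower bound in terms of
Beilinson--Bloch heights. Section \ref{RC} treats a case where this bound
gives an unconditional result.

\paragraph{Note}
We use the arithmetic intersection theory of \cite{GS1}, with real
coefficients as in \cite{GS2}, and we drop the subscript $\RR$. Metrics are
smooth and invariant under complex conjugation $F_\infty$. Forms of type
$(p,p)$ are real and satisfy $F_\infty^*\eta=(-1)^p\eta$. A $(p,p)$-form
$\alpha$ is \emph{primitive} if $\alpha\wedge\Om^{d+1-2p}=0$. A class
$x\in\CH^p(X)$ is \emph{primitive} if $\hL^{d+2-2p}x=0$. The letters $\cO$,
$\cO'$ denote finite products of rings of integers of number fields.

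\section{The arithmetic standard conjectures for rescaled metrics}
\label{known}
This section collects known results. The curvature map $\om$ is a ring
homomorphism from $\CH^*(X)$ to closed forms. The kernel of
$\CH^p(X)\to\mathrm{CH}^p(X)_\RR$ consists of the classes $a(\eta)$, with $\eta$
a $(p-1,p-1)$-form, and
\begin{equation}\label{rules}
a(\eta)\,x=a\big(\eta\wedge\om(x)\big),\qquad \om(a(\eta))=dd^c\eta,\qquad
\adeg a(\eta)=\tfrac12\int_{X(\CC)}\eta,
\end{equation}
the last formula in top degree. Multiplying $\|\cdot\|^2$ by $e^{-g}$, for a
smooth function $g$, adds $a(g)$ to $\hL$.

Let $f\colon Y\to X$ be a finite morphism of arithmetic varieties, and let
$\sigma$ be a section of $L^n$ with $\operatorname{div}\sigma=f_*[Y]$. Then, by
\cite[Proposition 2.3.1]{BGS},
\begin{equation}\label{restr}
n\adeg(z\hL)=\adeg(f^*z)-\int_{X(\CC)}\log\|\sigma\|\;\om(z)
\qquad(z\in\CH^d(X)).
\end{equation}
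We will also use the pointwise Hodge--Riemann relation. If $\alpha$ is a
primitive $(p,p)$-form and $2p\le d$, then
\begin{equation}\label{pointwise}
(-1)^p\,\alpha^2\wedge\Om^{d-2p}\ge0,
\end{equation}
with equality only at the points where $\alpha$ vanishes.

Let $V(\bL)\subset\CH^*(X)$ be the \emph{Arakelov Chow group}, consisting of
the classes whose curvature is harmonic for $\Om$. Let $B(\bL)$ consist of the
classes $a(\eta)$ with $\eta$ orthogonal to the harmonic forms. Then
\begin{equation}\label{split}
\CH^*(X)=V(\bL)\oplus B(\bL).
\end{equation}
Both summands are stable under $\hL$, and they are orthogonal for the pairing
$\adeg(xy)$. The map $\om$ identifies $B(\bL)$ with the $dd^c$-exact forms.

\begin{theorem}[K\"unnemann {\cite[Lemma 10.4]{Ku1}, \cite[Theorem 1.2]{Ku2}}]
\label{kunn}
For every positive metric, \textup{(A)} and \textup{(H)} hold on $B(\bL)$.
Hence they hold on $\CH^*(X)$ if and only if they hold on $V(\bL)$.
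\end{theorem}

Now let $X$ have geometrically connected generic fibre $X_K$ over a number
field $K$. Consider the following conjectural statements, in all codimensions.
\begin{itemize}
\item[(a)] Hard Lefschetz holds for algebraic cycles on $X_K$ modulo
homological equivalence (Grothendieck).
\item[(b)] $H^{p,p}(X)$ is the direct sum of the images of the cycle class map
and of the regulator (Beilinson).
\item[(c)] The analogues of (A) and (H) hold for the kernel of
$\mathrm{CH}^*(X)_\RR\to\mathrm{CH}^*(X_K)_\RR$ with the intersection pairing.
\item[(d)] The analogues of (A) and (H) hold for homologically trivial cycles
on $X_K$ with the height pairing (Beilinson \cite{Be}, Bloch \cite{Bl}).
\end{itemize}

\begin{theorem}[Takeda {\cite[Main Theorem]{Ta}}]\label{takeda}
If \textup{(a)--(d)} hold for $X$ and $L$, then for every positive metric
\textup{(A)} and \textup{(H)} hold for $\hL+a(c)$ when $c$ is large enough.
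\end{theorem}

\section{Some preliminaries on hyperplane sections}\label{bertini}
\subsection{Algebraic integers of small height}
We will need algebraic integers which lie near the unit circle and avoid the
zeros of a given polynomial modulo every prime.

\begin{lemma}\label{units}
Let $D\in\ZZ[t]$ have coprime coefficients, and let $N\ge2$ be an integer.
There are monic polynomials $G\in\ZZ[t]$ of arbitrarily large degree, with
coefficients bounded independently of the degree, such that
\begin{enumerate}
\item[\rm(i)] $\tau$ and $D(\tau)$ are algebraic units for every root $\tau$
of $G$;
\item[\rm(ii)] $G$ is separable modulo every prime $\ell$ dividing $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize $D$ in variables $x,y$, with $t=x/y$. Let $\Phi\in\ZZ[x,y]$ be the
product of the distinct irreducible factors of $xyD$, and let $\delta$ be its
degree. The zero scheme $C\subset\PP^1_\ZZ$ of $\Phi$ is finite, flat and
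reduced. So $C=\operatorname{Spec}R$, with $R$ an order in a product of number
fields. We evaluate sections at $\theta\in C(\CC)$ by means of coordinates
with $\max(|x|,|y|)=1$.

Since $\operatorname{Pic}R$ is finite, some $\cO_C(e)$ with $e\ge1$ has a
nowhere vanishing section $u$. Let $\theta$ run over one Galois orbit. Then the
sum of the numbers $\log|u(\theta)|$ is $\le0$, since it is a negative multiple
of the Weil height of $\theta$. By Dirichlet's unit theorem, the logarithms of
the units of $R$ form a full lattice in the space of conjugation-invariant
vectors with sum zero on each orbit. Hence for every $j$ there is a unit
$\varepsilon_j$ such that $|\varepsilon_ju^j|$ is bounded on $C(\CC)$,
independently of $j$.

Let $n=ej$ be large. Then $\varepsilon_ju^j$ is the restriction of a form
$U\in\ZZ[x,y]$ of degree $n$. It is also the restriction to $C(\CC)$ of a real
form $U'$ of degree $n$ with bounded coefficients. Indeed, let $\Phi_\theta$ be
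$\Phi$ divided by the linear factor vanishing at $\theta$, and let
$z_\theta\in\{x,y\}$ be a coordinate of modulus 1 at $\theta$. Interpolate by a
linear combination of the forms $\Phi_\theta z_\theta^{n-\delta+1}$, and take
the real part.

Now $U-U'=\Phi Q'$ for a real form $Q'$. In any residue class modulo $N$ there
is an integral form $Q$ whose coefficients differ from those of $Q'$ by at most
$N$. Put
\[
G=U-\Phi Q=U'+\Phi\,(Q'-Q).
\]
This is an integral form with bounded coefficients which vanishes nowhere on
the scheme $C$. Thus its resultant with each factor of $\Phi$ is $\pm1$. So
$\pm G(t,1)$ is monic of degree $n$ and satisfies (i).

It remains to choose $Q$ modulo each $\ell\mid N$. Let $P$ be a monic
irreducible polynomial of degree $i\le n/2$ over $\mathbb F_\ell$. If $P$
divides $\Phi$, then it does not divide $G$. Otherwise the proportion of the
$Q$ with $P^2\mid G$ is at most $\ell^{-2i}+\ell^{-(n-\delta+1)}$. There are at
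most $\ell^i/i$ such $P$. So the proportion of bad $Q$ is at most
\[
\sum_{i\ge1}\frac{\ell^{-i}}{i}+O(\ell^{\delta-n/2})\le\log2+o(1),
\]
which is less than 1 for large $n$.
\end{proof}

The Mahler measure $M(G)=\prod_\tau\max(1,|\tau|)$ is at most the $\ell^2$ norm
of the coefficients. Hence $M(G)=O(\sqrt n\,)$, where $n=\deg G$. We also have
$|G(0)|=1$. By the theorem of Erd\H os \& Tur\'an \cite{ET}, the roots of $G$
therefore become equidistributed on the unit circle as $n\to\infty$.

\subsection{Regular hyperplane sections}
Let $X$ be an arithmetic variety over $\cO$ with a hermitian line bundle $\bL$.
We call $e_0,\dots,e_r\in H^0(X,L)$ a \emph{small embedding} if these sections
define a closed immersion $X\to\PP^r_\cO$ and
\begin{equation}\label{small}
\sum_{i=0}^r\|e_i\|^2<1\qquad\text{on }X(\CC).
\end{equation}
If $\bL$ is arithmetically ample, then a power of $\bL$ has a small embedding.
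To see this, take generators of norm $<1$ of $H^0(X,L^m)$, with $L^m$ very
ample, and form all monomials of a large degree in them. Their number grows
polynomially, while their norms decay exponentially.

\begin{theorem}\label{bert}
Let $d\ge1$, and let $e_0,\dots,e_r$ be a small embedding. There are a finite
flat $\cO$-algebra $\cO'$, of constant rank $n$, and a section
$s\in\sum_i\cO'e_i$ of $L$ on $X'=X\otimes_\cO\cO'$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] $X'$ is regular, and $Y=\operatorname{div}s$ is an arithmetic
variety of relative dimension $d-1$. If $X$ is smooth over $\cO$, then $Y$ is
smooth over $\cO'$.
\item[\rm(ii)] The norm $\sigma=N_{X'/X}(s)\in H^0(X,L^n)$ satisfies
$\|\sigma\|<1$ on $X(\CC)$.
\end{enumerate}
Moreover, $\operatorname{div}\sigma=f_*[Y]$ for the finite morphism
$f\colon Y\to X$.
\end{theorem}

\begin{proof}
Call a hyperplane \emph{bad} for a geometric fibre of $X/\cO$ if it contains an
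irreducible component of this fibre, or its embedded Zariski tangent space at
some point. We first show that all bad hyperplanes lie in a closed subset
$\Sigma$ of the dual projective space $\check\PP^r_\ZZ$ which contains no fibre
of $\check\PP^r_\ZZ$.

Stratify $X$ by integral locally closed subschemes on which $\Omega_{X/\cO}$ is
locally free, of rank $e\ge d$. Over such a stratum the hyperplanes containing
the tangent space form a $\PP^{r-e-1}$-bundle. This bundle is either flat over
$\ZZ$ of relative dimension $\le d+r-e-1\le r-1$, or it lies over one prime and
has dimension $\le r-1$. In both cases the closure of its image in
$\check\PP^r_\ZZ$ has fibres of dimension $\le r-1$. A hyperplane containing a
component of a smooth fibre contains a tangent space. The finitely many
singular fibres add finitely many proper closed subsets of fibres of
$\check\PP^r_\ZZ$. This gives $\Sigma$.

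Let $F_1,\dots,F_l$ be integral forms which define $\Sigma$, and let $b\ge2$
exceed their degrees. No prime divides all their coefficients. Put $m_0=0$ and
$m_i=b^{i-1}$ for $i\ge1$. The polynomial
$g_j(t)=F_j(t^{m_0},\dots,t^{m_r})$ has the same nonzero coefficients as $F_j$.
Hence, for large $b'$, the coefficients of $D=\sum_jt^{jb'}g_j$ are coprime.
Choose $N\ge2$ such that $X$ is smooth over $\cO$ outside $N$. Take $G$ as in
Lemma \ref{units}, of large degree $n$. Let $\cO'$ be the normalization of
$\cO[t]/(G)$, and put
\[
s=\sum_{i=0}^rt^{m_i}e_i.
\]

At the primes dividing $N$ the algebra $\cO'$ is \'etale over $\cO$. At the
other primes $X'$ is smooth over $\cO'$. So $X'$ is regular. Since $D(t)$ is a
unit in $\cO'$, the hyperplane $s=0$ avoids $\Sigma$ in every fibre. Thus $Y$
has no vertical component. At a closed point of $Y$, a local equation of $Y$ is
not in the square of the maximal ideal of the fibre of $X'$. A fortiori it is
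not in the square of the maximal ideal of $X'$. So $Y$ is regular, and it is
smooth wherever $X'$ is smooth. This proves (i).

By the inequality between the arithmetic and geometric means, we have on
$X(\CC)$
\[
\|\sigma\|^{2/n}=\prod_{G(\tau)=0}\Big\|\sum_i\tau^{m_i}e_i\Big\|^{2/n}
\le M(G)^{2m_r/n}\cdot\frac1n\sum_{G(\tau)=0}
\frac{\big\|\sum_i\tau^{m_i}e_i\big\|^2}{\max(1,|\tau|)^{2m_r}}\,.
\]
The first factor on the right tends to 1. Expand the square in the second
factor. Then only the finitely many bounded continuous functions
$\tau^{m_i}\bar\tau^{m_j}/\max(1,|\tau|)^{2m_r}$ have to be averaged. By
equidistribution their averages tend to $\delta_{ij}$. So the right-hand side
tends to $\sum_i\|e_i\|^2$, uniformly on $X(\CC)$, and (ii) follows from
\eqref{small}. The last assertion is the usual formula for the divisor of a
norm.
\end{proof}

\begin{remark}
The closest earlier result is due to Autissier \cite{Au}. He used integral
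points of controlled height to obtain Bertini theorems after an extension of
the base, and we follow this strategy. For our purpose two further features
matter. The extension is unramified at the bad primes, which keeps $X'$ and $Y$
regular, and the estimate (ii) holds pointwise. The existence of regular
sections without base extension is a harder question, treated conditionally by
Poonen \cite[\S5]{Po}. We do not need it.
\end{remark}

\section{The arithmetic standard conjectures for arithmetically ample line
bundles}\label{main}
\subsection{Variation of the metric}
The Hodge--Riemann relations can be carried along a path on which hard
Lefschetz holds. This principle was used by McMullen \cite{Mc} and by
de Cataldo \& Migliorini \cite{dCM}. Here it needs some care, since even
$V(\bL)$ is not known to have finite dimension.

\begin{lemma}\label{path}
Let $\bL_t$ $(0\le t\le1)$ be a smooth family of positive metrics on $L$.
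Assume that \textup{(A)} and \textup{(H)} hold for $\bL_0$, and that
$\hL_t^{d+1-2p}$ is injective on $\CH^p(X)$ for all $t$ and all $p$ with
$2p\le d$. Then \textup{(A)} and \textup{(H)} hold for $\bL_1$.
\end{lemma}

\begin{proof}
Put $V_t=V(\bL_t)$. By (A) we have the Lefschetz decomposition
\[
V_0=\bigoplus_{2p\le d+1}\ \bigoplus_{j=0}^{d+1-2p}\hL_0^jP^p,
\]
where $P^p$ is the primitive part in codimension $p$. The classes $a(\eta)$
with $\eta$ closed form a finite-dimensional subspace $C\subset V_0$. Choose
finite-dimensional subspaces $P_1^p\subset P^p$ which contain the primitive
components of all elements of $C$. The form in (H) is definite on $P^p$, so
$P_1^p$ has an orthogonal complement $P_2^p$. Put
\[
W_0=\bigoplus_{p,j}\hL_0^jP_1^p,\qquad E=\bigoplus_{p,j}\hL_0^jP_2^p.
\]
Then $V_0=E\oplus W_0$ is an orthogonal sum, $W_0$ has finite dimension and
contains $C$, and (A) and (H) hold on both summands.

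Let $x\in E$. Since $x$ is orthogonal to $C$, its harmonic curvature pairs to
zero with every closed form. Hence $\om(x)=0$. By \eqref{rules}, $x$ is killed
by every $a(\eta)$. It follows that $E\subset V_t$, and that $\hL_t$ acts on
$E$ as $\hL_0$ does. Moreover, $E^\perp$ is the sum of $W_0$ and the image of
$a$, and $\CH^*(X)=E\oplus E^\perp$. Thus
\[
V_t=E\oplus W_t,\qquad W_t:=V_t\cap E^\perp,
\]
is an orthogonal sum of $\hL_t$-stable subspaces. By Theorem \ref{kunn} it is
enough to prove (A) and (H) on $W_1$.

For $x\in W_0$ let $\iota_t(x)$ be the component of $x$ in $V_t$, in the
decomposition \eqref{split} for $\bL_t$. Then $\iota_t(x)=x+a(\eta_t)$. Here
$\eta_t$ is obtained from $\om(x)$ by Green's operator for $\Om_t$, so it
depends continuously on $t$. We claim that $\iota_t\colon W_0\to W_t$ is
bijective. If $\iota_t(x)=0$, then the $\Om_0$-harmonic form $\om(x)$ is exact.
So it vanishes, and $x=\iota_t(x)=0$. Conversely, an element of $W_t$ can be
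written as $x+a(\eta)$ with $x\in W_0$. It differs from $\iota_t(x)$ by a class
in the image of $a$ with curvature zero. By the $dd^c$-lemma this class lies in
$C$, and $\iota_t$ is the identity on $C\subset W_0$. This proves the claim.

The pairing $\adeg(xy)$ is nondegenerate on $\CH^*(X)$, by (A) and (H) for
$\bL_0$. Hence it is nondegenerate on the orthogonal summand $W_t$. By
\eqref{rules}, the numbers $\adeg(\iota_t(x)\,\iota_t(y))$ and
$\adeg(\iota_t(x)\,\iota_t(y)\,\hL_t)$ are continuous in $t$. So we obtain on
the fixed finite-dimensional space $W_0$ a continuous family of nondegenerate
pairings and Lefschetz operators.

The spaces $W_0^p$ and $W_0^{d+1-p}$ have the same dimension, so the assumed
injectivity gives (A) for all $t$. Then the primitive subspaces have constant
dimension and vary continuously, and the form in (H) is nondegenerate on them.
It is positive definite for $t=0$, and hence for all $t$.
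\end{proof}

\subsection{The equivalence of the two conjectures}
\begin{theorem}\label{step}
Let $X$ be an arithmetic variety of relative dimension $d\ge1$, and let $L$ be
an ample line bundle on $X$. Assume that
\begin{enumerate}
\item[\rm(i)] \textup{(A)} and \textup{(H)} hold for some positive metric on
$L$;
\item[\rm(ii)] \textup{(H)} holds for all arithmetically ample line bundles on
arithmetic varieties of relative dimension $d-1$.
\end{enumerate}
Then \textup{(A)} and \textup{(H)} hold for every arithmetically ample metric
on $L$.
\end{theorem}

\begin{proof}
Let $\bL_*$ be the metric in (i), and let $\bL$ be an arithmetically ample
metric. We join them by a path in two pieces and apply Lemma \ref{path} to
each. Throughout, $2p\le d$ and $k=d+1-2p\ge1$.

First consider $\hL_*+a(c)$ with $c\ge0$. Suppose that $x\in\CH^p(X)$ and
$(\hL_*+a(c))^kx=0$. Taking curvatures, we get $\om(x)\wedge\Om_*^k=0$. Hence
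\[
\hL_*^{k+1}x=(\hL_*+a(c))^{k+1}x-(k+1)\,c\;a\big(\om(x)\wedge\Om_*^k\big)=0,
\]
so $x$ is primitive for $\bL_*$. By \eqref{shift} and \eqref{pointwise},
\[
(-1)^p\adeg(x^2\hL_*^k)
=-\tfrac12kc\,(-1)^p\int_{X(\CC)}\om(x)^2\wedge\Om_*^{k-1}\le0.
\]
Now (H) for $\bL_*$ forces $x=0$. By Lemma \ref{path}, (A) and (H) hold for
$\hL_*+a(c)$ for every $c\ge0$.

Choose $c$ so large that $\hL_*+a(c)=\hL+a(g)$ with a function $g\ge0$. Put
\[
\hL_t=\hL+(1-t)\,a(g)\qquad(0\le t\le1).
\]
The curvature $\Om_t$ is a convex combination of two K\"ahler forms, and norms
for $\bL_t$ are at most those for $\bL$. So each $\bL_t$ is arithmetically
ample. We have just seen that (A) and (H) hold for $t=0$. It remains to prove
that $\hL_t^k$ is injective on $\CH^p(X)$.

Fix $t$, and apply Theorem \ref{bert} to a small embedding of a power of
$\bL_t$. We obtain an arithmetic variety $Y$ of relative dimension $d-1$, a
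finite morphism $f\colon Y\to X$, and a section $\sigma$ of some $L^n$, with
\[
\operatorname{div}\sigma=f_*[Y],\qquad\|\sigma\|_t<1.
\]
The bundle $f^*\bL_t$ is arithmetically ample. Indeed, its curvature is
positive because $f$ is an immersion on complex points. Furthermore,
$\bigoplus_jH^0(Y,f^*L^j)$ is a finitely generated module over the ring
generated by the small sections $e_i$. So in large degrees it is generated by
sections of norm $<1$.

Let $x\in\CH^p(X)$ satisfy $\hL_t^kx=0$. Formula \eqref{restr} with
$z=x^2\hL_t^{k-1}$ gives
\begin{equation}\label{key}
0=(-1)^p\adeg\big((f^*x)^2(f^*\hL_t)^{k-1}\big)
+\int_{X(\CC)}\big(-\log\|\sigma\|_t\big)\,(-1)^p\,\om(x)^2\wedge\Om_t^{k-1}.
\end{equation}
Since $k=(d-1)+2-2p$, the class $f^*x$ is primitive on $Y$. By (ii), the first
term in \eqref{key} is nonnegative. The form $\om(x)$ is primitive, since
$\om(x)\wedge\Om_t^k=0$. So by \eqref{pointwise} the second term is positive
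unless $\om(x)=0$. We conclude that $\om(x)=0$. But then $a(g)x=0$, so
$\hL_0^kx=\hL_t^kx=0$. By (A) for $t=0$ we obtain $x=0$.
\end{proof}

\begin{theorem}[Equivalence theorem]\label{equiv}
For every $d$, Conjecture \textup{I} holds for all arithmetic varieties of
relative dimension $\le d$ if and only if Conjecture \textup{II} does.
\end{theorem}

\begin{proof}
A positive metric on an ample line bundle becomes arithmetically ample after
rescaling. So II implies I. For the converse use induction on $d$. If $d=0$,
then each connected component of $X$ is the spectrum of a ring of integers. On
it, $\CH^0=\RR$, and $\adeg\colon\CH^1\to\RR$ is bijective by the finiteness of
the class group and the unit theorem. Then (A) and (H) follow from
$\adeg\hL>0$. The induction step is Theorem \ref{step}.
\end{proof}

Together with Theorem \ref{takeda} this answers Takeda's question.

\begin{corollary}
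If the statements \textup{(a)--(d)} of Section \ref{known} hold in relative
dimensions $\le d$, then \textup{(A)} and \textup{(H)} hold for every
arithmetically ample line bundle on every arithmetic variety of relative
dimension $\le d$.
\end{corollary}

\begin{remark}
For $p=1$, the combination of \eqref{restr} and \eqref{pointwise} occurs in
Moriwaki's proof \cite{Mo} of the Hodge index theorem. There the hyperplane
sections may be singular, because only Cartier divisors are intersected. In
higher codimension the induction hypothesis refers to regular schemes, and this
is why Theorem \ref{bert} is needed.
\end{remark}

\subsection{A second approach to the Hodge index inequality}
We now obtain the sign of the first term in \eqref{shift} without deforming the
metric. The following theorem assumes no conjecture.

\begin{theorem}\label{lower}
Let $X$ be an arithmetic variety over $\cO$, and let $\bL$ have a positive
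metric and a small embedding. Let $p\ge1$ and $2p\le d+1$, and let
$x\in\CH^p(X)$ have primitive curvature. Then there are a finite flat
$\cO$-algebra $\cO'$ of rank $n$, a regular linear section
$Y\subset X\otimes_\cO\cO'$ of relative dimension $2p-1$, and a class
$y\in\CH^p(Y)$ with $\om(y)=0$, such that $y$ and $x|_Y$ have the same image in
$\mathrm{CH}^p(Y)_\RR$ and
\begin{equation}\label{bound}
(-1)^p\adeg(x^2\hL^{d+1-2p})\ge\frac{(-1)^p}n\adeg(y^2).
\end{equation}
The inequality is strict if $\om(x)\ne0$. If $X$ is smooth over $\cO$, then $Y$
can be taken smooth over $\cO'$.
\end{theorem}

\begin{proof}
We use induction on $k=d+1-2p$. If $k=0$, then $\om(x)=0$, and we take $Y=X$.
Let $k\ge1$, and take $f\colon Y_1\to X$ as in Theorem \ref{bert}, with a base
extension of rank $n_1$. We write $\hL$ and $\Om$ also for their pullbacks. By
\eqref{restr} and \eqref{pointwise},
\[
n_1(-1)^p\adeg(x^2\hL^k)\ge(-1)^p\adeg\big((f^*x)^2\hL^{k-1}\big),
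\]
with strict inequality if $\om(x)\ne0$. Decompose $f^*x=x_1+\beta$ according to
\eqref{split} on $Y_1$.

The class $[\om(x)]\,[\Om]^{k-1}$ has degree $2(d-p)>d-1$. In this degree the
Gysin map from a hyperplane section is injective, by the weak Lefschetz
theorem. Since $\om(x)\wedge\Om^k=0$, it follows that
$[\om(x)]\,[\Om]^{k-1}$ restricts to zero on $Y_1(\CC)$. As $\om(x_1)$ is
harmonic, we get $\om(x_1)\wedge\Om^{k-1}=0$. So $x_1$ has primitive curvature
on $Y_1$.

Next, $\om(\beta)\wedge\Om^k=(f^*\om(x)-\om(x_1))\wedge\Om^k=0$. Hence
$\hL^k\beta=0$, which says that $\beta$ is primitive on $Y_1$. Orthogonality in
\eqref{split} and Theorem \ref{kunn} give
\[
(-1)^p\adeg\big((f^*x)^2\hL^{k-1}\big)\ge(-1)^p\adeg(x_1^2\hL^{k-1}).
\]
The small embedding of $X$ induces one of $Y_1$ over the extended base. Now
apply the induction hypothesis to $x_1$.
\end{proof}

Suppose that $Y$ is smooth over $\cO'$ and that $\om(y)=0$. Then $y$ is
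orthogonal to the image of $a$, by \eqref{rules}. It is also orthogonal to all
vertical cycles, because its restriction to each fibre is homologically trivial
by smooth and proper base change. So $\adeg(y^2)$ is the
\emph{Beilinson--Bloch height} of the generic fibre of $y$, and statement (d)
predicts that the right-hand side of \eqref{bound} is nonnegative.

To pass from primitive curvatures to primitive classes, let $A^j$ denote the
image of $\mathrm{CH}^j(X)_\RR$ in the cohomology of $X(\CC)$.

\begin{lemma}\label{two}
Let $p\ge1$ and $2p\le d+1$, and let $\bL$ have a positive metric. Assume that
$L^{d+2-2p}\colon A^{p-1}\to A^{d+1-p}$ is surjective. Assume also that, for
$j=p-1$ and $j=p$,
\begin{equation}\label{Pj}
(-1)^j\adeg(z^2\hL^{d+1-2j})\ge0\quad
\text{for all $z\in\CH^j(X)$ with primitive curvature.}
\end{equation}
Then $(-1)^p\adeg(x^2\hL^{d+1-2p})\ge0$ for every primitive $x\in\CH^p(X)$.
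\end{lemma}

\begin{proof}
By \eqref{split} and Theorem \ref{kunn} we may assume that $\om(x)$ is
harmonic. Put $k=d+1-2p$. Since $\om(x)\wedge\Om^{k+1}=0$, we have
$\om(x)=\alpha+\Om\wedge\gamma$ with primitive harmonic forms $\alpha$ and
$\gamma$. The class of $\gamma\wedge\Om^{k+1}=\om(x)\wedge\Om^k$ lies in
$A^{d+1-p}$. By the assumption and the classical hard Lefschetz theorem,
$[\gamma]\in A^{p-1}$. Choose $w\in\CH^{p-1}(X)$ with $\om(w)=\gamma$, and put
$z=x-\hL w$. Then $\om(z)=\alpha$. Since $\hL^{k+1}x=0$, we obtain
\[
(-1)^p\adeg(x^2\hL^k)
=(-1)^p\adeg(z^2\hL^k)+(-1)^{p-1}\adeg(w^2\hL^{k+2}).
\]
Both terms on the right are nonnegative by \eqref{Pj}.
\end{proof}

Thus, for smooth $X$ and arithmetically ample $\bL$, the inequality in (H) with
$\ge$ instead of $>$ already follows from (a) and from the sign of the
Beilinson--Bloch height in the middle codimension. (For $j=0$, \eqref{Pj} is the
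positivity of the height of $X$.) Neither regulators nor the Lefschetz parts of
(c) and (d) are needed for this.

\section{The case of rationally connected threefold sections}\label{RC}
The right-hand side of \eqref{bound} has the expected sign when the cycle is
algebraically trivial. This goes back to Bloch \cite{Bl} and K\"unnemann
\cite{Ku3}. We include a proof of the form that we need.

\begin{lemma}\label{algtriv}
Let $Y$ be smooth and projective over $\cO$ of relative dimension $2p-1$, with
$H^{2p-3}(Y(\CC),\RR)=0$. Let $y\in\CH^p(Y)$ satisfy $\om(y)=0$. Suppose that on
the geometric generic fibres $y$ is a real combination of algebraically trivial
cycles. Then $(-1)^p\adeg(y^2)\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\cO$ is the ring of integers of a number field $K$, and we
may enlarge $K$. Then $y_K=\Gamma_*D$. Here $C$ is a disjoint union of smooth
projective geometrically connected curves over $K$, the cycle $\Gamma$ has
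codimension $p$ on $C\times Y_K$, and $D\in\operatorname{Pic}^0(C)_\RR$.

Let $\mathcal C$ be a regular projective model of $C$. Then
$\mathcal C\times_\cO Y$ is regular, and we lift $\Gamma$ to an arithmetic class
$\widehat\Gamma$ on it. Lift $D$ to a class $\widehat D$ on $\mathcal C$ which
has curvature zero and is orthogonal to all vertical divisors. The difference
$y-\widehat\Gamma_*\widehat D$ is a sum of vertical cycles and a class in the
image of $a$. So it is orthogonal to $y$, as we saw after Theorem \ref{lower}.
By the projection formula and the theorem of Faltings and Hriljac
\cite{Fa,Hr},
\[
\adeg(y^2)=\adeg\big(\widehat D\cdot\widehat\Gamma^*y\big)
=-\langle D,uD\rangle,\qquad u=\Gamma^*\Gamma_*,
\]
where $\langle\,,\rangle$ is a positive multiple of the N\'eron--Tate pairing.

The endomorphism $u$ of the Jacobian of $C$ is symmetric for the Rosati
involution. For a holomorphic 1-form $\vartheta$ on $C$, the class
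$\Gamma_*\vartheta$ has type $(p,p-1)$. It is primitive because $H^{2p-3}=0$. By
the Hodge--Riemann relations,
\[
(-1)^{p-1}\,i\int_C\vartheta\wedge\overline{u\vartheta}
=(-1)^{p-1}\,i\int_Y\Gamma_*\vartheta\wedge\overline{\Gamma_*\vartheta}\ge0.
\]
So $(-1)^{p-1}u$ is positive semidefinite, and it is the square of a symmetric
element of the real endomorphism algebra. Hence
$(-1)^{p-1}\langle D,uD\rangle\ge0$.
\end{proof}

\begin{theorem}
Let $X\subset\PP^r_\cO$ be a closed subscheme which is smooth over $\cO$ of
relative dimension $d\ge3$. Assume that the smooth three-dimensional linear
sections of its complex fibres are rationally connected. Let $\bL$ be the
hyperplane bundle with the Fubini--Study metric, or with any positive metric
for which the coordinates satisfy $\sum_i\|e_i\|^2\le1$. Then
\[
\adeg(x^2\hL^{d-3})\ge0\qquad
\text{for all $x\in\CH^2(X)$ with $\hL^{d-2}x=0$.}
\]
\end{theorem}

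\begin{proof}
We check the assumptions of Lemma \ref{two} for $p=2$. By the Hodge index
theorem for divisors, every real 1-cycle on the generic fibre is numerically
equivalent to $L^{d-2}$ times a real divisor. For 1-cycles in characteristic
zero, numerical and homological equivalence agree \cite{Li}. So
$L^{d-2}\colon A^1\to A^{d-1}$ is surjective.

Next we prove \eqref{Pj} for $j=1,2$. By \eqref{shift} it is enough to do this
for $\hL+a(c)$ with $c>0$, and then to let $c\downarrow0$. For this metric the
coordinates form a small embedding. So Theorem \ref{lower} reduces the claim to
$(-1)^j\adeg(y^2)\ge0$, where $y$ has curvature zero and lives on a smooth
linear section $Y$ of relative dimension $2j-1$.

For $j=1$ the generic fibre of $y$ has degree zero, and Lemma \ref{algtriv}
applies. For $j=2$ the complex fibres of $Y$ are rationally connected. Hence
$H^1=0$, and their zero-cycles of degree zero are rationally trivial. By
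Bloch \& Srinivas \cite[Theorem 1]{BS}, homological and algebraic equivalence
then agree for cycles of codimension two. So Lemma \ref{algtriv} applies again.
\end{proof}

For $d=4$ only the codimensions $p\le2$ occur in (H). The cases $p=0,1$ follow
in the same way from Lemma \ref{two}, since the height of $X$ is nonnegative.
So for these fourfolds the Hodge index inequality, with $\ge$ instead of $>$,
holds in all codimensions. This applies whenever the canonical bundle of the
generic fibre is $L^{-i}$ with $i\ge2$, since the threefold sections are then
Fano. Examples are the cubic and quartic fourfolds in $\PP^5$ which are smooth
over a ring of integers. They have no cellular decomposition.

\end{document}
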